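\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\One{\mathbf 1}
\def\si{\sigma}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\id{\mathrm{id}}
\def\Xs{X_{\mathrm s}}
\DeclareMathOperator{\Var}{Var}

\title[Sharp normal approximation for pattern counts]
{Sharp normal approximation for pattern counts\\ in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniform random permutation in a conjugacy class of $S_n$ with $s$ non-fixed points, and a vincular pattern whose longest block has length $L$. We prove, with no assumption on the class, that the standardized pattern count is within Kolmogorov distance $O(\sqrt{n^{L-1}/s^L})$ of a Gaussian variable. The resulting threshold $s\gg n^{1-1/L}$ is optimal for every $L$. We also find the order of the variance. In particular, the limit in the theorem of F\'eray and Kammoun is non-degenerate for all vincular patterns, unless the proportion of fixed points tends to $1$. The proof uses random transpositions and Stein's method.
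\end{abstract}

\section{Introduction}

\subsection{Background}
Pattern counts in uniform random permutations are asymptotically normal, both for classical patterns \cite{JNZ} and for vincular ones \cite{Hofer,Janson}. For a uniform element of a conjugacy class, the question was first studied for descents \cite{Fulman,KL} and peaks \cite{FKL}, and then for general patterns under restrictions on the cycle type \cite{Kammoun,HR}.

F\'eray and Kammoun \cite{FK} obtained a Gaussian limit for every vincular pattern, assuming only that the proportions of fixed points and $2$-cycles converge. They proved that this limit is non-degenerate for classical patterns, and left the vincular case open. Dubach \cite{Dubach} treated classical patterns by another method, which gives the rate $O(n^{-1/2})$ when the limiting variance is positive but does not cover vincular patterns.

Three questions remain. Can the limit be degenerate for a vincular pattern? How fast is the convergence? And how many non-fixed points are really needed? The last one arises because the limit in \cite{FK} can only describe the fluctuations at one scale, which is too large when almost all points are fixed. We address these questions below.

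\subsection{Vincular patterns}
Write $[n]=\{1,\dots,n\}$. We fix a permutation $\pi$ of size $k\ge2$ and a set $A\subseteq[k-1]$. Elements of $[k]$ are called \emph{entries}.

\begin{definition}
A \emph{placement} is a tuple $I=(i_1<\dots<i_k)$ in $[n]$ with $i_{r+1}=i_r+1$ for all $r\in A$. It is an \emph{occurrence} of $(\pi,A)$ in $\si\in S_n$ if $\si(i_1),\dots,\si(i_k)$ are ordered like $\pi(1),\dots,\pi(k)$.
\end{definition}

Gluing $r$ to $r+1$ for $r\in A$ divides $[k]$ into \emph{blocks} $B_1<\dots<B_m$. Let $L$ be the largest length of a block. The pattern is \emph{classical} if $L=1$ and \emph{consecutive} if $m=1$. A \emph{window} is an interval of positions, and $I_b$ is the window occupied by $B_b$ in the placement $I$.

Let $\la$ be a partition of $n$ with $m_i$ parts equal to $i$. Let $\si$ be uniform in the conjugacy class $\mathcal C_\la$, and let $X$ be the number of occurrences of $(\pi,A)$ in $\si$. Non-fixed points are called \emph{moved}. We set
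\[
s=n-m_1,\qquad q=s/n,\qquad \La_j=nq^j,\qquad \La=\La_L=s^L/n^{L-1}.
\]
For large $s$, the expected number of runs of $j$ consecutive moved points has order $\La_j$.

The results of \cite[Theorems 1 and 2]{FK} read as follows. If $m_1/n\to p_1$ and $m_2/n\to p_2$, then $(X-\E X)/n^{m-1/2}$ converges, in distribution and in moments, to a centred Gaussian variable of some variance $\varsigma^2(p_1,p_2)$. If $L=1$ and $p_1<1$, then $\varsigma^2(p_1,p_2)>0$.

\subsection{Our main result: a Berry--Esseen bound for all conjugacy classes}
With $Z$ standard Gaussian, put
\[
\delta(X)=\sup_{z\in\mathbb R}\Big|\P\big(X-\E X\le z\sqrt{\Var X}\big)-\P(Z\le z)\Big|.
\]
We call $X$ \emph{asymptotically normal} along a sequence $\la^n\vdash n$ if $\delta(X)\to0$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $k$.

\begin{theorem}\label{thm:main}
For every vincular pattern of size $k\ge2$, every $n$ and every $\la\ne(1^n)$,
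\[
\delta(X)\lesssim \La^{-1/2}=\sqrt{n^{L-1}/s^L}.
\]
If $\La\to\infty$, all moments of $(X-\E X)/\sqrt{\Var X}$ converge to those of $Z$.
\end{theorem}

Thus the rate is $O(n^{-1/2})$ for all patterns when $q$ is bounded below, and it is always $O(s^{-1/2})$ for classical patterns. The threshold cannot be lowered for any $L$.

\begin{theorem}\label{thm:sharp}
Suppose that $L=1$, or that no increasing subsequence of $\pi$ meets all blocks of length $L$. Then $X$ is asymptotically normal if and only if $\La\to\infty$.
\end{theorem}

The second hypothesis holds for the decreasing pattern with two blocks of length $L$. Combining the two theorems gives the exact range of the central limit theorem: \emph{the counts of all vincular patterns of size at least $2$ are asymptotically normal along $(\la^n)$ if and only if $s=n^{1-o(1)}$.}

\subsection{Order of the variance and non-degeneracy}
Call $F\subseteq[k]$ \emph{admissible} if $\pi$ is increasing on $F$ and each $\pi(F\cap B_b)$ is a possibly empty interval of integers. Such sets describe which entries of a typical occurrence may be fixed points. Put $d(F)=k-|F|$, $j_b(F)=|B_b\setminus F|$ and
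\[
e=\min\big\{2d(F)-j_b(F):\ F\ne[k]\text{ admissible},\ b\in[m]\big\}.
\]

\begin{theorem}\label{thm:var}
There is $C=C(k)$ such that, if $m\ge2$ and $\La\ge C$, then $\Var X\asymp n^{2m-1}q^e$.
\end{theorem}

For consecutive patterns we obtain two-sided estimates in every class. Let $d$ be the minimum of $d(F)$ over admissible sets, so that $d=0$ only for $\pi=\id$. Set
\[
\Phi=\begin{cases}
\La_d&\text{if }d\ge2,\\
\La_2+s-2m_2&\text{if $d=1$ and $k\ge3$},\\
\La_2&\text{if $\pi=\id$ or $\pi=21$.}
\end{cases}
\]

\begin{theorem}\label{thm:consec}
If $m=1$, then $1+\Var X\asymp1+\Phi$ and $\delta(X)\asymp(1+\Phi)^{-1/2}$ for all $n$ and $\la$. In particular, $X$ is asymptotically normal if and only if $\Var X\to\infty$.
\end{theorem}

Theorems \ref{thm:var} and \ref{thm:consec} show that $\varsigma^2(p_1,p_2)>0$ for \emph{every} vincular pattern whenever $p_1<1$, which answers the question in \cite[Section 1.4]{FK}. They also show that the rate in Theorem \ref{thm:main} is attained by all consecutive patterns when $q$ is bounded below, and by descents whenever $s\ge\sqrt n$.

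We do not determine the behaviour of each individual pattern with $1<L<k$ when $\La$ stays bounded. It can then depend heavily on the cycles. For instance, take $\pi=153426$ with two blocks of length $3$, and $s=o(\sqrt n)$. With high probability the moved points are isolated, and then the occurrences correspond exactly to the $2$-cycles, so that $X=m_2$.

The proofs compare $\si$ with its conjugates by transpositions. Section \ref{sec:local} gives a normal approximation in the spirit of second order Poincar\'e inequalities \cite{Chatterjee,LPS}, starting from an exchangeable pair bound of Zhang \cite{Zhang}, which extends one of Shao and Zhang \cite{SZ}. Section \ref{sec:upper} applies it to patterns, Section \ref{sec:lower} bounds the variance from below, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. We assume $n\ge2k$, since the estimates are trivial for bounded $n$.

\section{Preliminaries: random transpositions}

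Functions on $\mathcal C_\la$ are viewed as random variables. Write $\gamma\cdot\si=\gamma\si\gamma^{-1}$. The letters $t,t'$ denote transpositions, and
\[
\nabla_th(\si)=h(t\cdot\si)-h(\si),\qquad \cL=\frac1n\sum_t\nabla_t .
\]
Then $-\E[h_1\,\cL h_2]=\frac1{2n}\sum_t\E[\nabla_th_1\nabla_th_2]$. A function has \emph{degree at most $K$} if it is a linear combination of functions that each depend only on the restriction of $\si$ to $K$ positions.

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item For every $h$, we have $\Var h\le\frac1{2n}\sum_t\E(\nabla_th)^2$.
\item If $h$ has degree at most $K$, then $\frac1{2n}\sum_t\E(\nabla_th)^2\le2K\Var h$.
\item There is a class function $\nu$ on $S_n$ with $\sum_\gamma|\nu(\gamma)|\le C(K)$ such that, for every centred $h$ of degree at most $K$, the function $G(\si)=\sum_\gamma\nu(\gamma)h(\gamma\cdot\si)$ satisfies $-\cL G=h$.
\end{enumerate}
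\end{lemma}

\begin{proof}
The sum of all transpositions acts on the irreducible representation of shape $\mu$ as the sum $\mathrm{ct}(\mu)$ of the contents of its boxes; see \cite{DS}. So $-\cL$ acts by $\beta_\mu=(\binom n2-\mathrm{ct}(\mu))/n$. For $\mu\ne(n)$, comparison with $(n-1,1)$ and with the hook of first row $\mu_1$ gives $1\le\beta_\mu\le n-\mu_1$. The action on $\mathcal C_\la$ is transitive, so (1) follows.

Functions of degree at most $K$ are spanned by indicators of events $\{\si(i_1)=i'_1,\dots,\si(i_K)=i'_K\}$. These are permuted like tuples with at most $2K$ distinct elements. By Young's rule, only shapes with $\mu_1\ge n-2K$ occur, which gives (2).

The number of such shapes is bounded. Let $Q$ be the Lagrange polynomial interpolating $z\mapsto-1/\log z$ at the corresponding points $\exp(-\beta_\mu)$, $\mu\ne(n)$. These points lie in $[\exp(-2K),\exp(-1)]$, where the function is smooth. Hence its divided differences, and so the coefficients of $Q$, are bounded in terms of $K$. Since $\exp(\cL)$ averages against a conjugation-invariant probability measure on $S_n$, the function $G=Q(\exp\cL)h$ proves (3).
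\end{proof}

Because $\nu$ is a class function, $\nabla_tG$ is obtained from $\nabla_th$ by the same averaging, and likewise for second differences. We also need a standard consequence of (1).

\begin{lemma}\label{lem:mom}
For $h\ge0$, let $h^\downarrow=\big(\frac1n\sum_t(\nabla_th)_-^2\big)^{1/2}$. If $p$ is a power of $2$, then $\|h\|_p\le C_p(\E h+\|h^\downarrow\|_p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spec}(1) and antisymmetry under $\si\mapsto t\cdot\si$,
\[
\Var(h^p)\le\frac1n\sum_t\E(\nabla_th^p)_-^2\le p^2\,\E\big[h^{2p-2}(h^\downarrow)^2\big].
\]
H\"older's inequality gives $\|h\|_{2p}^2\le\|h\|_p^2+p^2\|h^\downarrow\|_{2p}^2$, and we iterate.
\end{proof}

\section{A normal approximation for local sums}\label{sec:local}

In this section, constants depend only on an integer $K$, and on $p$ in $L^p$ bounds. Let $\cH_\si$ be the graph on $[n]$ with edges $\{i,i+1\}$ and $\{i,\si(i)\}$. Its degrees are at most $4$.

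\begin{definition}
A \emph{local family} assigns to each $\si$ a set $\cO(\si)$ of tuples of at most $K$ distinct positions, called \emph{objects}. Each object must span a connected subgraph of $\cH_\si$, and whether $O\in\cO(\si)$ must depend only on $\si|_O$. A \emph{local sum} is a function
\[
X=\mathrm{const}+\sum_T\ \sum_{(O_c)\in\prod_{c\in T}\cO_c(\si)}\zeta_{T,(O_c)}(\si).
\]
Here $T$ ranges over at most $K$ disjoint sets of at most $K$ indices $c$, and each $\cO_c$ is a local family. Each $\zeta_{T,(O_c)}$ is bounded by $K$ in absolute value and depends only on the restriction of $\si$ to $\bigcup_cO_c$.
\end{definition}

A local sum has degree at most $K^2$. Write $M_c=|\cO_c(\si)|$.

\begin{proposition}\label{prop:local}
Let $X$ be a local sum. Let $\theta\ge1$, $V$ and $(\mu_c)$ be numbers, and put $\mu_T=\prod_{c\in T}\mu_c$. Suppose that, for all $T$ and $c\in T$,
\[
\E M_c\le K\mu_c,\qquad\mu_c\ge\theta,\qquad\mu_T^2/\mu_c\le V.
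\]
Then $\|X-\E X\|_p\lesssim\sqrt V$ for every $p<\infty$. If moreover $\Var X\ge V/K$, then $\delta(X)\lesssim\theta^{-1/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: close and far transpositions.}
For $t=(a\ a')$, let $D_t=\{a,a',\si^{-1}(a),\si^{-1}(a')\}$. The permutations $\si$ and $t\cdot\si$ agree outside $D_t$ and define the same set $D_t$. Each position lies in $O(1)$ objects, and each object meets $D_t$ for $O(n)$ transpositions $t$.

Call $t,t'$ \emph{close} if their supports are within distance $K+1$ in $\cH_\si$, and \emph{far} otherwise. Each $t$ is close to $O(n)$ transpositions. The graphs $\cH_\si$ and $\cH_{t\cdot\si}$ differ only in edges meeting $\{a,a'\}$, and this set has the same outside neighbours in both. So distances from $\{a,a'\}$ are the same in both graphs. Consequently, if $t,t'$ are far, they commute and remain far for each of $\si$, $t\cdot\si$, $t'\cdot\si$, $tt'\cdot\si$. These four permutations define the same sets $D_t,D_{t'}$, and none of their objects meets both sets.

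\emph{Step 2: counting objects.}
Let $\eta^0_{c,t}(\si)$ be the indicator that some object of $\cO_c(\si)$ meets $D_t$. Define
\[
\eta_{c,t}(\si)=\max\big(\eta^0_{c,t}(\si),\eta^0_{c,t}(t\cdot\si)\big),\qquad
\widetilde M_c=\frac1n\sum_t\eta_{c,t},\qquad
Y=1+\sum_c\frac{M_c+\widetilde M_c}{\mu_c}.
\]
By Step 1, $\eta_{c,t}(t'\cdot\si)=\eta_{c,t}(\si)$ when $t,t'$ are far. So one transposition changes $M_c$ and $\widetilde M_c$ by $O(1)$, and $Y(t\cdot\si)\lesssim Y(\si)$.

We claim that $\|Y\|_p\lesssim1$. We have $(\nabla_tM_c)_-\lesssim\eta^0_{c,t}$ and $\frac1n\sum_t\eta^0_{c,t}\lesssim M_c$. Lemma \ref{lem:mom} then gives $\|M_c\|_p\lesssim\mu_c+\|M_c\|_p^{1/2}$, so $\|M_c\|_p\lesssim\mu_c$. Next, the substitution $\si\mapsto t\cdot\si$ yields
\[
\E\widetilde M_c^p\le\frac1n\sum_t\E\Big[\eta^0_{c,t}(\si)\big(\widetilde M_c(\si)^{p-1}+\widetilde M_c(t\cdot\si)^{p-1}\big)\Big]\lesssim\E\big[M_c(1+\widetilde M_c)^{p-1}\big].
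\]
By H\"older's inequality $\|\widetilde M_c\|_p\lesssim\mu_c$, and the claim follows.

\emph{Step 3: differences.}
Put $\xi_t=\sum_c\eta_{c,t}\,\mu_c^{-1/2}$, so that
\begin{equation}\label{eq:xi}
\xi_t\lesssim\theta^{-1/2},\qquad\frac1n\sum_t\xi_t^2\lesssim Y.
\end{equation}
A tuple $(O_c)$ contributes to $\nabla_tX$ only if one of its objects meets $D_t$. There are $O(\eta_{c,t})$ choices for that object and $O(Y\mu_{c'})$ for each other one. Hence
\begin{equation}\label{eq:first}
|\nabla_tX|\lesssim Y^K\sum_T\sum_{c\in T}\eta_{c,t}\frac{\mu_T}{\mu_c}\le Y^K\sqrt V\,\xi_t .
\end{equation}
Lemma \ref{lem:mom}, applied to $|X-\E X|$, and Lemma \ref{lem:spec}(1) now give the moment bound.

If $t,t'$ are far, a tuple contributes to $\nabla_{t'}\nabla_tX$ only if two different objects meet $D_t$ and $D_{t'}$ respectively. Since $\mu_T/(\mu_c\mu_{c'})\le\sqrt{V/\theta}\,(\mu_c\mu_{c'})^{-1/2}$, the same count applies. For close pairs we use \eqref{eq:first} twice. We obtain
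\begin{equation}\label{eq:second}
|\nabla_{t'}\nabla_tX|\lesssim Y^K\sqrt{V/\theta}\times
\begin{cases}\xi_t\xi_{t'}&\text{if $t,t'$ are far,}\\1&\text{if $t,t'$ are close.}\end{cases}
\end{equation}

\emph{Step 4: Stein's method.}
We use the following case of \cite[Theorem 4.1]{Zhang}. Let $(\si,\si')$ be exchangeable, let $W=W(\si)$ have mean $0$ and variance $1$, and put $\Delta=W(\si)-W(\si')$. If $D$ is an antisymmetric function of $(\si,\si')$ with $\E[D\mid\si]=\beta W$ for some $\beta>0$, then
\[
\delta(W)\le\E\Big|1-\tfrac1{2\beta}\E[D\Delta\mid\si]\Big|+\tfrac1\beta\,\E\Big|\E\big[\,|D|\Delta\mid\si\big]\Big|.
\]
Let $W$ be the standardization of $X$, and let $G$ solve $-\cL G=W$ as in Lemma \ref{lem:spec}(3). Take $\si'=t\cdot\si$ with $t$ uniform and $D=-\nabla_tG$, so that $\beta=2/(n-1)$. Then $\delta(X)\le\E|1-\Gamma_1|+2\E|\Gamma_2|$, where
\[
\Gamma_1=\frac1{2n}\sum_t\nabla_tG\,\nabla_tW,\qquad\Gamma_2=\frac1{2n}\sum_t|\nabla_tG|\,\nabla_tW.
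\]
We have $\E\Gamma_1=\E W^2=1$, and $\E\Gamma_2=0$ by antisymmetry. It remains to show that $\Var\Gamma_i\lesssim1/\theta$.

For both values of $i$,
\[
|\nabla_{t'}\Gamma_i(\si)|\le\frac1{2n}\sum_t\Big(|\nabla_{t'}\nabla_tG(\si)|\,|\nabla_tW(t'\cdot\si)|+|\nabla_tG(\si)|\,|\nabla_{t'}\nabla_tW(\si)|\Big).
\]
In the $L^2$ norm of the first sum we may replace $t'\cdot\si$ by $\si$, because $|\nabla_{t'}\nabla_tG|$ is invariant under $\si\mapsto t'\cdot\si$. Apply Lemma \ref{lem:spec}(1), write $G$ as an average against $\nu$, and use Jensen's inequality and the invariance of the law of $\si$. This gives
\[
\Var\Gamma_i\lesssim\max_{\gamma\in S_n}\E\,\frac1n\sum_{t'}\Big(\frac1n\sum_t|\nabla_{t'}\nabla_tW(\si)|\,y_t\Big)^2,\qquad y_t=|\nabla_tW(\gamma\cdot\si)|.
\]
Split the inner sum into far and close $t$, and apply \eqref{eq:second} and the Cauchy--Schwarz inequality. By \eqref{eq:xi}, the far pairs contribute $O(\theta^{-1}Y^{2K+2})\cdot\frac1n\sum_ty_t^2$. Since each transposition is close to $O(n)$ others, the close pairs contribute $O(\theta^{-1}Y^{2K})\cdot\frac1n\sum_ty_t^2$. Finally, $\frac1n\sum_ty_t^2\lesssim Y(\gamma\cdot\si)^{2K+1}$ by \eqref{eq:xi} and \eqref{eq:first}. The moment bounds on $Y$ conclude the proof.
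\end{proof}

\section{Proof of the Berry--Esseen bound}\label{sec:upper}

We write pattern counts as local sums. This reduces Theorems \ref{thm:main}, \ref{thm:var} and \ref{thm:consec} to lower bounds on the variance. Set
\[
\zeta_I=\One[I\text{ is an occurrence}]-\One[\pi=\id],
\]
so that $X=\mathrm{const}+\sum_I\zeta_I$. We realize $\si$ by placing the vertices of a fixed permutation $\rho$ of cycle type $\la$ on $[n]$ through a uniform bijection.

\subsection{Patterns with several blocks}\label{ssec:types}
Assume $m\ge2$ and $\La\ge1$, and put $V=n^{2m-1}q^e$. Let $\cA$ be the family of admissible sets if $\pi\ne\id$, and the family of all proper subsets of $[k]$ if $\pi=\id$. In both cases $e$ is the minimum of $2d(F)-j_b(F)$ over $F\in\cA$ and $b\in[m]$; in the second case $e=1$.

The \emph{type} of a placement $I$ is the partial injection $T$ of $[k]$ with $T(r)=r'$ if and only if $\si(i_r)=i_{r'}$. Let $F(T)$ be its set of fixed points. We only consider types for which $\zeta_I\ne0$ is possible. For these, $F(T)\ne[k]$ and $\pi$ is increasing on $F(T)$.

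Join two blocks if $T$ maps an entry of one into the other. The connected components $c$ of this graph are the \emph{components} of $T$. A component is \emph{simple} if $T$ is undefined at all its non-fixed entries, in which case it is a single block. A type is simple if all its components are.

Let $\cO_c(\si)$ be the set of placements of the blocks of $c$ on which $\si$ induces $T|_c$. This is a local family, and grouping placements by type expresses $X$ as a local sum.

\begin{lemma}\label{lem:count}
For each $T$ there is $F'\in\cA$ such that, with $\mu_c=\prod_{b\in c}\La_{j_b(F')}$, we have $\E M_c\lesssim\mu_c$ for simple $c$, and $\E M_c\lesssim\mu_c/\La$ otherwise. If $T$ is simple, then $F'=F(T)$.
\end{lemma}

\begin{proof}
Write $F=F(T)$. We choose $F'\subseteq F$ separately in each component $c$. When $\pi\ne\id$, we use the following observation about an occurrence of type $T$.
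\begin{itemize}
\item[($*$)] If $r\notin F\cap B_b$ and $\pi(r)$ lies between two elements of $\pi(F\cap B_b)$, then $\si(i_r)\in I_b$. So $r\notin F$, and $T(r)$ is a non-fixed entry of $B_b$.
\end{itemize}
Suppose that $c$ has $j$ non-fixed entries, which $T$ arranges into $\kappa$ paths and cycles, called \emph{strands}. The vertices of $\rho$ placed along a strand are determined by one of them, which is moved. Therefore
\[
\E M_c\lesssim n^{|c|}s^\kappa n^{-j}=n^{|c|+\kappa-j}q^\kappa .
\]
Consider the bipartite multigraph whose vertices are the blocks and strands of $c$ and whose edges are the $j$ non-fixed entries. It is connected. If it has a cycle, then $c$ is not simple and $j\ge|c|+\kappa$, so $\E M_c\lesssim1$. We then let $F'$ avoid $c$, and use $\mu_c\ge\La$.

Otherwise it is a tree. Then $j=|c|+\kappa-1$, and $\kappa\ge j_b(F)$ for each $b\in c$. Hence
\begin{equation}\label{eq:tree}
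\E M_c\lesssim\min_{b\in c}\La_{j_b(F)}.
\end{equation}
If $c=\{b\}$, then $c$ is simple and we keep $F\cap B_b$. When $\pi\ne\id$, its image is an interval by $(*)$.

If $|c|\ge2$, delete the strands with a single entry. The remaining tree has at least two leaves, and these are blocks, say $b$ and $b'$. In a leaf, at most one non-fixed entry lies in the image of $T$. When $\pi\ne\id$, $(*)$ shows that $\pi(F\cap B_b)$ is a union of at most two intervals, and we keep the entries of the larger one. When $\pi=\id$, we keep all of $F\cap B_b$. In both cases $j_b(F')\le(j_b(F)+L)/2$, so $\La_{j_b(F')}\ge(\La\,\La_{j_b(F)})^{1/2}$. Do the same for $b'$, and let $F'$ avoid the other blocks of $c$. By \eqref{eq:tree},
\[
\mu_c\ge\La\,(\La_{j_b(F)}\La_{j_{b'}(F)})^{1/2}\gtrsim\La\,\E M_c.\qedhere
\]
\end{proof}

With these weights, $\mu_c\ge\La$ and $\mu_T=n^mq^{d(F')}$. For $b\in c$ we get
\[
\mu_T^2/\mu_c\le n^{2m-1}q^{2d(F')-j_b(F')}\le V.
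\]
So Proposition \ref{prop:local} applies with $\theta=\La$. It proves Theorem \ref{thm:var}, and Theorem \ref{thm:main} for $m\ge2$, once we know that
\begin{equation}\label{eq:goal1}
\Var X\gtrsim V\qquad\text{for $\La$ large enough.}
\end{equation}
(For bounded $\La$, the bound on $\delta(X)$ is trivial.)

Let $\Xs$ be the sum of $\zeta_I$ over placements of simple type. In each non-simple type we may divide one weight $\mu_c$ by $\La$. Proposition \ref{prop:local} with $\theta=1$ then gives
\begin{equation}\label{eq:simple}
\Var(X-\Xs)\lesssim V/\La.
\end{equation}

\subsection{Consecutive patterns}\label{ssec:consec}
Let $m=1$. We express $X$ as a local sum in which each $T$ is a singleton and $\E M_c\lesssim1+\Phi$.

If $d\ge2$, the objects are the occurrences. An occurrence of simple type has an admissible set of fixed entries by $(*)$, so it contains at least $d$ moved points. Any other occurrence contains $i\ne i'$ with $\si(i)=i'$, which for given $i,i'$ has probability at most $1/(n-1)$. Thus $\E X\lesssim\La_d+1$.

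Now let $d\le1$. If $i$ is the only moved point of a window $I$, then $\si(i)\notin I$. So $\zeta_I$ depends only on the place of $i$ in $I$ and on the sign of $\si(i)-i$. Let $w_+$ and $w_-$ be the sums of these values over the $k$ possible places, for the two signs. Then:
\begin{itemize}
\item $w_+=w_-=-(k-1)$ for $\pi=\id$, and $w_+=w_-=1$ for $\pi=21$;
\item $\{w_+,w_-\}=\{0,1\}$ if $d=1$ and $k\ge3$.
\end{itemize}
Indeed, for $\pi\ne\id$, the number $w_+$ (respectively $w_-$) is the indicator that deleting the value $k$ (respectively $1$) makes $\pi$ increasing.

Subtract from each $\zeta_I$ these one-point values, for all moved points of $I$. With $\mathrm{exc}=\#\{i:\si(i)>i\}$, we obtain
\[
X=\mathrm{const}+w_+\,\mathrm{exc}+w_-(s-\mathrm{exc})+X'.
\]
Here $X'$ is a local sum whose objects are the windows of length $k$ with at least two moved points, and the $O(1)$ positions near the ends of $[n]$. Their expected number is $O(1+\La_2)$. If $w_+\ne w_-$, we also use
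\[
\mathrm{exc}=m_2+\#\{i:\si(i)>i,\ \si^2(i)\ne i\},
\]
with the $s-2m_2$ pairs $(i,\si(i))$ such that $\si^2(i)\ne i$ as objects.

In all cases Proposition \ref{prop:local} applies, with $\mu_c$, $\theta$ and $V$ all equal to $1+\Phi$. It gives $\Var X\lesssim1+\Phi$. It also gives $\delta(X)\lesssim(1+\Phi)^{-1/2}$ once we know that
\begin{equation}\label{eq:goal2}
\Var X\gtrsim\Phi\qquad\text{for $\Phi$ large enough.}
\end{equation}
Conversely, $X$ is integer-valued, so by Chebyshev's inequality it has an atom of mass $\gtrsim(1+\Var X)^{-1/2}$. Twice $\delta(X)$ is at least this mass. Thus \eqref{eq:goal2} implies Theorem \ref{thm:consec}. Since $\Phi\ge\La$, it also implies Theorem \ref{thm:main} for $m=1$.

\section{Non-degeneracy of the variance}\label{sec:lower}

We now prove \eqref{eq:goal1} and \eqref{eq:goal2}. Let $t$ be a uniform transposition independent of $\si$. By Lemma \ref{lem:spec}(2), for $h$ of degree at most $k$ and any event $\cE$,
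\begin{equation}\label{eq:switch}
\Var h\gtrsim n\,\E(\nabla_th)^2\ge n\,\P(\cE)\,\E[\nabla_th\mid\cE]^2.
\end{equation}
So it is enough to find small modifications of $\si$ that change $X$ appreciably. We shall reveal the positions of boundedly many vertices of $\rho$; the other vertices remain uniformly placed.

\subsection{The case of a positive proportion of moved points}

\begin{lemma}\label{lem:dense}
Let $L\ge2$ and $q\ge q_0>0$. Then $\Var X\gtrsim n^{2m-1}$ for large $n$, with constants depending on $k$ and $q_0$.
\end{lemma}

\begin{proof}
Let $B_b$ be the first block of length $\ell\ge2$, and fix a small $\eps>0$. Choose $a$ uniformly in $[\eps n,2\eps n]$. Put $N=\{a,\dots,a+\ell-1\}$, and let $N^+$ be the set of positions within distance $k$ of $N$.

Fix disjoint closed intervals $J_1,\dots,J_{\ell+2k}\subset(\frac12,1)$. Arrange them in decreasing order if $\pi$ is increasing on $B_b$, and in increasing order otherwise. Let $\cE$ be the event that, for each $i$, the image and the preimage of the $i$-th position of $N^+$ lie in $nJ_i$. With probability bounded below, $N^+$ carries moved vertices $v$ with disjoint sets $\{\rho^{-1}v,v,\rho v\}$, and their neighbours then fall in the required intervals. So $\P(\cE)\gtrsim1$.

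Let $\gamma$ be the permutation of $N$ for which, on $\cE$, the values of $\si\gamma^{-1}$ on $N$ are ordered like $\pi$ on $B_b$. It depends only on $a$. Take $a'$ uniform outside $N$, and use $(i\ i')=(i\ a')(i'\ a')(i\ a')$. This writes $\gamma$ as a product of $O(1)$ transpositions independent of $\si$, each with a law of density $O(1/\eps)$ with respect to the uniform law. By the triangle inequality in $L^2$ and \eqref{eq:switch},
\begin{equation}\label{eq:gamma}
\Var X\gtrsim\eps n\,\E\big(X(\gamma\cdot\si)-X(\si)\big)^2 .
\end{equation}

We work on $\cE$. Passing from $\si\gamma^{-1}$ to $\gamma\cdot\si$ only permutes the values in the interval $N$. This affects only placements containing two positions of $\si^{-1}(N)$. These positions are far apart, so there are $O(n^{m-2})$ such placements.

Passing from $\si$ to $\si\gamma^{-1}$ affects only placements meeting $N$. Those in which two blocks meet $N$ number $O(n^{m-2})$. We sort the others by the block that meets $N$.
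\begin{itemize}
\item For a block of length $1$, moving it from $i$ to $\gamma(i)$ is a bijection between the occurrences in the two permutations.
\item For the blocks after $B_b$, there are $O(\eps^bn^{m-1})$ placements.
\item For $B_b$, there is no occurrence in $\si$, since $\si$ is monotone on $N^+$ in the wrong direction.
\end{itemize}
On the other hand, there are $\gtrsim\eps^{b-1}n^{m-1}$ placements with $I_b=N$ whose other blocks avoid $N^+$, its images and its preimages. Each is an occurrence in $\si\gamma^{-1}$ with conditional probability $\gtrsim1$. Indeed, it suffices that the other entries be moved and have their values in suitable fixed intervals avoiding the $nJ_i$. Hence
\[
\E\big[X(\gamma\cdot\si)-X(\si)\mid\cE\big]\ge\big(c_0\eps^{b-1}-C\eps^b-o(1)\big)n^{m-1},
\]
with $c_0,C>0$ independent of $\eps$. Choose $\eps<c_0/(2C)$ and apply \eqref{eq:gamma}.
\end{proof}

\subsection{Displacing one moved point}\label{ssec:probe}
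Assume $q\le\frac12$ and $s$ large. Fix offsets $0=o_1<\dots<o_j<k$ and disjoint closed intervals $J,J',J_1,\dots,J_j\subset(0,1)$ of positive length. These will depend only on the pattern. Let $t=(a\ a')$, with $(a,a')$ a uniform pair of distinct positions, and put $x=\si^{-1}(a)$. Let $\cE$ be the following event:
\begin{enumerate}
\item $a\in nJ$ and $a'\in nJ'$;
\item for each $i\le j$, the image and the preimage of $a+o_i$ lie in $nJ_i$;
\item all positions within distance $k$ of $\{a,a',x\}$ are fixed, except $x$ and the $a+o_i$.
\end{enumerate}
Then $\P(\cE)\gtrsim q^j$. Indeed, the positions $a+o_i$ carry moved vertices $v$ with disjoint sets $\{\rho^{-1}v,v,\rho v\}$ with probability $\gtrsim q^j$. Given this, (2) and then (3) hold with probability $\gtrsim1$. We call \emph{revealed} the $O(1)$ positions mentioned in (2) and (3), together with the vertices they carry.

On $\cE$ we have $D_t=\{a,a',x\}$. The permutation $t\cdot\si$ fixes $a$, maps $x$ to $a'$, and maps $a'$ to $\si(a)$. If $j\ge2$, every window of length at most $k$ meeting $D_t$ contains at most $j-1$ moved points of $t\cdot\si$.

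\subsection{Consecutive patterns}
We prove \eqref{eq:goal2}. As $\Phi\le2s$, we may assume that $s$ is large. By Lemma \ref{lem:dense}, we may also assume $q\le\frac12$. Since $X$ is integer-valued, \eqref{eq:switch} gives $\Var X\gtrsim n\,\P(\nabla_tX\ne0)$.

Suppose $d\ge2$, and take an admissible $F$ with $d(F)=d$. With $j=d$, choose the offsets and intervals so that, on $\cE$, a window containing $a$ is an occurrence with fixed entries $F$. In $t\cdot\si$, the windows meeting $D_t$ have simple type and fewer than $d$ moved points, so none is an occurrence. Thus $\nabla_tX\ne0$ on $\cE$, and $\Var X\gtrsim\La_d$.

Suppose $d\le1$. If $d=1$, we may assume $w_+=1$, by conjugating with the reversal of $[n]$ if necessary. Take the offsets $0,1$ and intervals $J<J'<J_1<J_2$. Let $S$ be the sum of $\zeta_I(\si)$ over the windows meeting $\{a,a+1\}$. On $\cE$, we have $\nabla_tX=2w_+-S$, and $\si$ has exactly one descent near $a$. If $\pi=\id$, then $S=-(k-1)\ne2w_+$. If $d=1$, then $\pi$ has exactly one descent, so $S\le1<2w_+$. Thus $\Var X\gtrsim\La_2$.

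Finally, suppose $w_+\ne w_-$. Take $j=1$, and replace (1) and (2) by the following requirement: $a$ lies in a cycle of length at least $3$, and $x<a<\si(a)<a'$ lie in four prescribed disjoint intervals of length $\asymp n$. This event has probability $\gtrsim(s-2m_2)/n$, and on it $\nabla_tX=w_--w_+\ne0$. So $\Var X\gtrsim s-2m_2$, which completes the proof of \eqref{eq:goal2}.

\subsection{Patterns with several blocks}
We prove \eqref{eq:goal1}. By compactness, it suffices to show that $\liminf\Var X/V>0$ along every sequence of classes for which $\La\to\infty$ and both $q$ and $m_2/n$ converge. If $\lim q>0$, this follows from Lemma \ref{lem:dense} when $L\ge2$, and from the results of \cite{FK} quoted in the introduction when $L=1$. So assume $q\to0$. By \eqref{eq:simple}, it is enough to prove that $\Var\Xs\gtrsim V$.

For $F\in\cA$ and $b\in[m]$ with $j=j_b(F)$, we define a function $\varphi_{F,b}(u;v_1,\dots,v_j)$. Give the blocks increasing abscissae in $[0,1]$, that of $B_b$ being $u$. Give each entry of $F$ a height equal to the abscissa of its block, ties being broken increasingly from left to right. Give the entries of $B_b\setminus F$ the heights $v_1,\dots,v_j$, and give the remaining entries free heights in $[0,1]$. Then $\varphi_{F,b}$ is the integral of
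\[
\One[\text{the heights are ordered like }\pi]-\One[\pi=\id]
\]
over the $m-1$ other abscissae and the free heights.

This function is bounded, and it is continuous where its arguments are distinct. If $\pi\ne\id$, it is nonnegative, and it is positive at some point with distinct coordinates in $(0,1)$. Indeed, admissibility lets us insert the entries outside $F$ at distinct heights in the correct order, and this order survives small perturbations.

\begin{lemma}\label{lem:cond}
Condition on the event $\cE$ of Section \ref{ssec:probe} and on the revealed data. Let $\si^*$ be $\si$ or $t\cdot\si$. Let $N$ be a window of length $|B_b|$ meeting $D_t$, whose $\si^*$-fixed positions correspond to $F\cap B_b$. Sum $\zeta_I(\si^*)$ over the placements of simple type with fixed entries $F$ and $I_b=N$. The conditional expectation of this sum is
\[
n^{m-1}q^{d(F)-j_b(F)}\big(\varphi_{F,b}(u;v_1,v_2,\dots)+o(1)\big),
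\]
uniformly in the revealed data. Here $nu=\min N$, and the $nv_i$ are the values of $\si^*$ at the moved points of $N$. Placements in which another block contains a revealed position contribute only to the error term.
\end{lemma}

\begin{proof}
The prefactor equals $\prod_{b'\ne b}\La_{j_{b'}(F)}$. Forcing a block $B_{b'}$ to contain a revealed position replaces its factor by $O(1)$ in the upper bound for the expected count. As $\La_{j_{b'}(F)}\ge\La\to\infty$, such placements are negligible.

Consider any other placement $I$. Let $\cE_I$ be the event that, outside $B_b$, the entries of $F$ are fixed and the other entries are moved, with images that are unrevealed and outside $I$. Since $q\to0$ and $s\to\infty$, its conditional probability is $(1+o(1))q^{d(F)-j_b(F)}$. The other ways for these entries to be moved have probability smaller by a factor $O(1/s)$. On $\cE_I$ the type is simple, and the images are uniform distinct positions outside a set of bounded size. Summing over $I$ gives a Riemann sum for $\varphi_{F,b}$.
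\end{proof}

Put $\alpha_j=n^{m-1}q^{(e-j)/2}$, so that $\La_j\alpha_j^2=V$ and $\alpha_{j-1}=o(\alpha_j)$. The prefactor in Lemma \ref{lem:cond} is at most $\alpha_{j_b(F)}$. It equals $\alpha_{j_b(F)}$ if $2d(F)-j_b(F)=e$, in which case we call $(F,b)$ \emph{optimal}, and it is $o(\alpha_{j_b(F)})$ otherwise. Optimal pairs have $j_b(F)\ge1$. By \eqref{eq:switch}, it suffices to find $j$ and an event $\cE$ as in Section \ref{ssec:probe} such that
\begin{equation}\label{eq:effect}
\big|\E[\nabla_t\Xs\mid\cE]\big|\gtrsim\alpha_j.
\end{equation}
The left-hand side is computed by summing Lemma \ref{lem:cond} over the windows meeting $D_t$.

\smallskip
\emph{Case 1: some optimal pair $(F,b)$ has $j=j_b(F)\ge2$.} Then $\pi\ne\id$. Take the offsets given by $B_b\setminus F$, and take $J,J_1,\dots,J_j$ to be small intervals around the coordinates of a point where $\varphi_{F,b}>0$. The occurrences meeting $D_t$ have conditional mean $\gtrsim\alpha_j$ in $\si$, and $O(\alpha_{j-1})$ in $t\cdot\si$. This gives \eqref{eq:effect}.

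\smallskip
\emph{Case 2: all optimal pairs have $j_b(F)=1$.} Let $\varphi(u,v)$ be the sum of $\varphi_{F,b}(u;v)$ over optimal pairs, and put $\psi(u,v)=\varphi(u,v)+\varphi(v,u)$. Take $j=1$ and write $y=\si(a)$. Given the revealed data, the conditional expectation of $\nabla_t\Xs$ is
\[
\alpha_1\Big(\varphi\big(\tfrac{a'}n,\tfrac yn\big)+\varphi\big(\tfrac xn,\tfrac{a'}n\big)-\varphi\big(\tfrac an,\tfrac yn\big)-\varphi\big(\tfrac xn,\tfrac an\big)+o(1)\Big).
\]
Lemma \ref{lem:corner} below and the symmetry of $\psi$ give distinct $u,v,v'\in(0,1)$ with $\psi(u,v)\ne\psi(u,v')$. Take $J_1,J,J'$ to be small intervals around $u,v,v'$ respectively. The bracket is then close to $\psi(u,v')-\psi(u,v)$, whether or not $x=y$. This gives \eqref{eq:effect}.

The following lemma therefore finishes the proof of \eqref{eq:goal1}. For classical patterns, a similar use of the corners of the square appears in \cite[Section 5.1]{FK}.

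\begin{lemma}\label{lem:corner}
In Case 2, the function $\psi$ is not constant on $\{(u,v)\in(0,1)^2:u\ne v\}$.
\end{lemma}

\begin{proof}
Suppose $\pi\ne\id$. If $\psi$ is constant, this constant is positive. As $u\to0$, the function $\varphi_{F,b}(u;v)$ tends to $0$ unless $b=1$. As $v\to0$, it tends to $0$ unless the entry of value $1$ lies in $B_b$, because otherwise an integration variable is confined to $[0,v]$. Symmetric statements hold as $u\to1$ or $v\to1$.

The corner $(0,0)$ thus forces the value $1$ to lie in $B_1$, and the corner $(1,1)$ forces the value $k$ to lie in $B_m$. The corner $(0,1)$ forces either $k$ to lie in $B_1$ or $1$ to lie in $B_m$. This is impossible, since $m\ge2$.

Suppose $\pi=\id$. The optimal sets $F$ omit a single entry. In an occurrence, this entry must be last in its block if $v>u$, and first if $v<u$. Hence, for some polynomial $P$,
\[
\varphi(u,v)=\sum_{b=1}^m\frac{\min(u,v)^{b-1}(1-\max(u,v))^{m-b}}{(b-1)!\,(m-b)!}-P(u)=\frac{(1-|u-v|)^{m-1}}{(m-1)!}-P(u).
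\]
For $m\ge2$, the first term is not differentiable across the diagonal, so $\psi$ is not constant.
\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Sufficiency follows from Theorem \ref{thm:main}. For necessity, we pass to a subsequence on which $\La$ is bounded, and show that $\delta(X)$ does not tend to $0$.

\subsection{Classical patterns}
Here $\La=s$. We may assume that $s$ and the cycle type of the moved points are constant. Then $\si$ is described by two independent pieces of data. The first is the pattern $\omega$ of its moved points, uniform in a fixed finite set. The second is the vector of the sizes of the $s+1$ gaps between them, uniform among nonnegative integer vectors of sum $n-s$.

For each $\omega$, the count $X$ is a polynomial of degree at most $k$ in the gap sizes, being a sum of products of binomial coefficients. After rescaling, the law of the gap vector converges to the uniform measure on a simplex. Equivalence of norms on a fixed finite-dimensional space of polynomials gives $\|X-\E X\|_\infty\le C\sqrt{\Var X}$ for large $n$, with $C$ independent of $n$. So $\delta(X)\ge\P(Z>C)>0$.

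\subsection{Patterns with longer blocks}
Let $L\ge2$, so that $q\to0$. The fixed entries of an occurrence form an increasing subsequence of $\pi$. By hypothesis, $X$ therefore vanishes on the event $\mathcal N$ that no $L$ consecutive positions are all moved. It suffices to show that $\P(\mathcal N)$ is bounded below, since $X$ then has an atom of mass bounded below.

If $s$ is bounded, then $\P(\mathcal N)\ge1-\La\to1$. If $s\to\infty$, compare the set of moved points, which is a uniform $s$-subset of $[n]$, with a random set containing each position independently with probability $2q$. By Harris's inequality, the latter set has no run of length $L$ with probability at least $(1-(2q)^L)^n\ge\exp(-2^{L+1}\La)$. By Chebyshev's inequality, it has fewer than $s$ elements with probability at most $2/s$. Having no run is a decreasing event, so
\[
\P(\mathcal N)\ge\exp(-2^{L+1}\La)-2/s.
\]
This is bounded away from $0$ for large $n$, which proves Theorem \ref{thm:sharp}.\qed

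\end{document}
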